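# The Fourth Standard Model Family and Higgs Boson Production by Gluon Fusion at Three Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-loop $O(G_F^2M^4)$ and $O(\alpha_sG_FM^2)$ corrections to $gg\to H$ are derived in closed form for a heavy fourth family with arbitrary masses, together with the four-loop term enhanced by $M^2/M_H^2$. Their effect on the enhancement factor and on the golden mode at the LHC is evaluated.

## 1 Introduction

A fourth family adds two heavy quarks to the loop that couples the Higgs boson ($H$) to gluons. Becerici Schmidt et al. [1] used the resulting one-loop factor of about 9 to extend the Tevatron exclusion and to estimate the LHC reach in the golden mode. They took infinitely heavy quarks as the most cautious case. As in [1], SM-3 and SM-4 label the three- and four-family theories.

The pure QCD corrections to the SM-4 vertex have since been obtained at three [2] and four loops [3]. The electroweak corrections are known at two loops, both for heavy fermions [4,5] and with full mass dependence [6,7]. The exclusion of SM-4 by Higgs data [8] rests on these two-loop results. The next electroweak order has only been estimated, at about 2% for masses near 600 GeV [7]. For the top quark alone the mixed three-loop term is known [9], but we have found no calculation of the $O(G_F^2M_t^4)$ term.

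We calculate this order for both theories. The method combines the low-energy theorem with the renormalization group, as was done for QCD in [10]. A second ingredient is needed, because heavy fermions induce a trilinear Higgs coupling proportional to $M^4$ [11], and this coupling enters single Higgs rates through light loops [12,13]. For $M_H=125$ GeV the corrections turn out to be far larger than estimated.

## 2 Fourth SM family effects on the Higgs–gluon vertex

The new fermions $t',b',\nu',\ell'$ are Dirac particles that do not mix with the lighter families. We expand about the electroweak minimum and keep the leading power in $M_H/M_f$ and $M_W/M_f$, where $f=t,t',b',\nu',\ell'$. The ratios of the heavy pole masses are arbitrary.

Let $k=1/16\pi^2$, $v^2=1/(\sqrt2G_F)$, $a_s=\alpha_s/\pi$ and $X_i=kM_i^2/v^2$. The color factor $N_f$ is 3 or 1, and $q=t,t',b'$. The doublets are $(A,B)=(t,b),(t',b'),(\nu',\ell')$, with $X_b=0$. Define

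$$S_n=\sum_fN_fX_f^n,\qquad X_\pm=X_{t'}\pm X_{b'},\qquad E_q=\sum_fN_fX_f\ln\frac{M_f^2}{M_q^2},$$

$$\Delta\rho=\sum_{(A,B)}N_A\Big[X_A+X_B-\frac{2X_AX_B}{X_A-X_B}\ln\frac{X_A}{X_B}\Big],$$

$$\Lambda=\sum_q\Big[\ln\frac{M_q^2}{M_H^2}+\frac{23}{12}-\frac{\pi}{\sqrt3}\Big],\qquad c=\frac{2\pi}{3\sqrt3}-1=0.2092 .$$

The coupling of an on-shell Higgs boson is

$$\mathcal L=\frac{\alpha_s}{12\pi}\,\mathcal A\,\frac Hv\,G^a_{\mu\nu}G^{a\mu\nu},\qquad \mathcal A=UF,$$

where $U$ is the universal factor that also multiplies the $H\tau\tau$ coupling. Our main result is

$$F=F_t+F_4-8S_2\Lambda,\tag{1}$$

$$F_t=1+\tfrac{11}4a_s-3X_t+\tfrac{17}4a_sX_t+X_t\,(8S_1-3\Delta\rho+6E_t-6X_t),\tag{2}$$

$$\begin{aligned}F_4={}&2+\tfrac{11}2a_s-6X_+-3a_sX_++15X_+^2+\tfrac{25}2X_-^2+6X_+(3S_1-\Delta\rho)\\&+12(X_{t'}E_{t'}+X_{b'}E_{b'})-6X_{t'}^2\,p(X_{b'}/X_{t'})-6X_{b'}^2\,p(X_{t'}/X_{b'}),\end{aligned}\tag{3}$$

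$$U=1+U_1+U_s+\tfrac32U_1^2+\sum_{(A,B)}N_AX_A^2\,u(X_B/X_A)+24cS_2-64c\,\frac{S_2^2}{X_H}.\tag{4}$$

The following ingredients are taken from the literature. The one-loop term is $U_1=\frac23S_1+\frac12\Delta\rho$. Its QCD correction is $U_s=-2a_s\sum_qX_q+\frac12\Delta\rho_s$ [14], where $\Delta\rho_s$ is the $O(\alpha_s)$ correction to $\Delta\rho$. This vanishes for a degenerate doublet and equals $-2(1+\pi^2/3)a_sX_t$ for the top quark. Equations (9) and (26) of [5] give

$$p(r)=8-5r+r^2+r^2(3-r)\ln r-(1-r)^3\ln|1-r|,$$

$$\begin{aligned}u(r)={}&\tfrac23(25-29r+25r^2)+\frac{6-9r+85r^2-47r^3+13r^4}{6(1-r)}\ln r\\&+\frac{(1-r)^2(13-14r+13r^2)}{6r}\ln|1-r|-\frac{r^3(3-r^2)}{(1-r)^2}\ln^2r\\&+\frac{(1-r)(1+r^3)}{r}\ln r\,\ln|1-r|-6(1-r^2)\,\mathrm{Li}_2(1-r).\end{aligned}$$

In particular $p(0)=8$, $u(0)=\frac{29}2-\pi^2$ and $p(1)=u(1)=4$.

Adding the $O(a_s^2)$ term of [2] to (1)–(4) completes the three-loop vertex in this limit. The last term of (4) is the only four-loop term with an inverse power of $M_H$.

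Removing the fourth family gives the SM-3 vertex, whose $X_t^2$ term is also new:

$$\mathcal A_3=1+\tfrac{11}4a_s+\tfrac12X_t+\Big(\tfrac{87}8-\tfrac{\pi^2}3\Big)a_sX_t+\Big(24\sqrt3\,\pi-\tfrac{461}8-3\pi^2-24\ln\frac{M_t^2}{M_H^2}\Big)X_t^2 .\tag{5}$$

At leading power it raises the cross section by about 0.05%.

## 3 The three-loop calculation

### 3.1 Heavy and light loops

Let $\phi$ be the background Higgs field and $m_f\propto\phi$ the $\overline{\rm MS}$ masses. Put $x_f=km_f^2/\phi^2$ and $L_f=\ln(m_f^2/\mu^2)$. Integrating out the heavy fermions gives

$$\mathcal L=-\tfrac14\Big[\frac1{g_s^2}+kP(\phi)\Big]G^2+\tfrac12Z_H(\partial\phi)^2-V(\phi)+\dots,$$

with $v^2=Z_W\phi^2$ at the minimum. The bracket is the inverse square of the five-flavor coupling. For loop momenta of order $M$, the low-energy theorem [10] reads

$$F=-\tfrac32\,\phi^2\frac{\partial P}{\partial\phi^2},\qquad U=(Z_W/Z_H)^{1/2}.\tag{6}$$

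Loops with momenta of order $M_H$ can compete only through vertices that grow with $M$. These come from the fermionic potential $-k\sum_fN_fm_f^4(L_f-\frac32)$. Since

$$V'''-\frac{3V''}{\phi}+\frac{3V'}{\phi^2}=-\frac{16k}{\phi^3}\sum_fN_fm_f^4,$$

the trilinear coupling $\lambda_3=V'''$ obeys

$$k\lambda_3/v=3X_H-16S_2 .\tag{7}$$

Each large vertex brings a factor $XM^2$ and each light loop a factor $k/v^2$. Light masses supply the remaining dimension. A graph with $l$ light loops and $n$ large vertices therefore has relative size

$$X^{l+n}\,(M^2/M_H^2)^{n-l}.$$

At relative order $X^2$ only $(l,n)=(1,1)$ contributes. At order $X^3$ only $(1,2)$ has an inverse power of $M_H$.

Among these graphs, tadpoles and constant mass shifts are removed by the renormalization conditions. The vertex of $H$ with two Goldstone bosons is $V''/\phi-V'/\phi^2=M_H^2/v$, which is not large. The one-loop $W$ self-energy has no scalar self-coupling outside tadpoles. Two graphs remain: the $HH$ bubble attached to the $H^2G^2$ vertex, and the $HH$ bubble in the Higgs self-energy.

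### 3.2 The gluon coupling at two loops

Take a constant chromomagnetic field in the 1–2 plane, with eigenvalue $b$ on one color component. Then $kP$ is the coefficient of $b^2$ in the Euclidean vacuum energy density of that component. Up to a phase that cancels in the loop, the quark propagator in $d=4-2\epsilon$ dimensions is [15]

$$\int_0^\infty\!\frac{ds\,e^{-m^2s}}{(4\pi s)^{d/2}}\,\frac{bs}{\sinh bs}\,e^{-y_\parallel^2/4s-(b/4)y_\perp^2\coth bs}\Big[\Big(m+\frac{\gamma\!\cdot\!y_\parallel}{2s}\Big)e^{i\gamma_1\gamma_2bs}+\frac{b\,\gamma\!\cdot\!y_\perp}{2\sinh bs}\Big].$$

At one loop each quark gives $\frac23\Gamma(\epsilon)(4\pi\mu^2/m_q^2)^\epsilon$, so $P_1=-\frac23\sum_qL_q$ after subtraction.

At two loops, two such propagators are joined by a massless scalar propagator $D(y)$. Write the $b^2$ coefficient of this graph as $\mathcal V+m_1m_2\mathcal M$. The traces for $\mathcal V$ and $\mathcal M$ are, respectively,

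$$-\frac{y_\parallel^2\cosh b(s+s')}{ss'}-\frac{b^2y_\perp^2}{\sinh bs\,\sinh bs'},\qquad 4\cosh b(s+s').$$

Set $s=w\xi$, $s'=w(1-\xi)$, $z=\xi(1-\xi)$ and $m_\xi^2=\xi m_1^2+(1-\xi)m_2^2$. Expand in $b$ and average $y_\perp^2\to2y^2/d$. Apart from the common factor $(16\pi^2w^2z)^{-d/2}e^{-wm_\xi^2-y^2/4wz}D(y)$, the integrands become

$$\mathcal V:\ -\frac{y^2}{3dz}\Big[d-4+(d+2)z-\frac{y^2}{2w}\Big],\qquad \mathcal M:\ \frac43\Big[w^2(1+z)-\frac{wy^2}{2d}\Big].\tag{8}$$

The $y$ integral follows from

$$\int d^dy\,D(y)\,(y^2)^ne^{-y^2/4\rho}=\frac{n!\,(4\rho)^{n+1}}{2(d-2)} .$$

The $w$ integral is a Gamma function. With the usual $\overline{\rm MS}$ factors understood,

$$\mathcal V=-\frac{4k^2\,\Gamma(2\epsilon)}{3(1-\epsilon)(2-\epsilon)}\int_0^1\!d\xi\,\big[(1-\epsilon)z^\epsilon-\epsilon z^{\epsilon-1}\big](m_\xi^2)^{-2\epsilon},$$

$$\mathcal M=\frac{4k^2\,\Gamma(1+2\epsilon)}{3(1-\epsilon)}\int_0^1\!d\xi\,\Big[z^{\epsilon-1}+\frac{1-\epsilon}{2-\epsilon}z^\epsilon\Big](m_\xi^2)^{-1-2\epsilon}.$$

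Subtracting the endpoint poles of $z^{\epsilon-1}$ and expanding in $\epsilon$, we find

$$\mathcal V_{12}=\frac{k^2}3\Big[\frac1\epsilon+\frac52-2\,\frac{m_1^2L_2-m_2^2L_1}{m_1^2-m_2^2}\Big],$$

$$m_1^2m_2^2\mathcal M_{12}=\frac{4k^2}3\Big[(m_1^2+m_2^2)\Big(\frac1\epsilon+1-L_1-L_2\Big)+\frac{m_1^2m_2^2(L_1-L_2)}{2(m_1^2-m_2^2)}\Big].$$

For equal masses $\mathcal V=\frac{k^2}3(\frac1\epsilon+\frac92-2L)$. For a massless partner we set $m_2=0$ before expanding, which gives $\mathcal V=-\frac{k^2}3(\frac1\epsilon+\frac12-2L_1)$.

The $\mathcal M$ terms cancel between $H$ and the neutral Goldstone boson. Including the charged one, a quark doublet contributes

$$kP_2=\phi^{-2}\big[m_A^2\mathcal V_{AA}+m_B^2\mathcal V_{BB}+(m_A^2+m_B^2)\mathcal V_{AB}-2m_A^2m_B^2\mathcal M_{AB}\big].$$

Mass renormalization in $P_1$ adds $-2(x_A-x_B)(1/\epsilon-L_A)$ for each heavy quark $A$. The remaining pole, $-2(x_A+x_B)/\epsilon$, renormalizes $g_s$. All mass denominators cancel in the sum. With the known gluon-exchange term [10] we obtain

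$$P_2=\sum_{q=t',b'}x_q\big(4L_q-\tfrac13\big)+x_t\big(2L_t+\tfrac43\big)-a_s\sum_q\big(\tfrac{11}6L_q+\text{const}\big).\tag{9}$$

The constant does not enter below.

### 3.3 Scalar masses and the trilinear vertex

The scalar masses are $m_h^2=V''$ and $m_G^2=V'/\phi$. Each is the sum of a tree part and a fermion-loop part, both of order $XM^2$. The term of the two-loop graph linear in these masses therefore counts as three loops. We keep the full sums in the propagators, as in [16].

For hard momenta, the term linear in $m_h^2$ follows from $D\to m_h^2y^2D/4\epsilon$. Inserting this in (8) with equal masses gives

$$m^2\mathcal M\to\frac{4k^2m_h^2}{3m^2}\Big(\frac1\epsilon+\frac{11}{12}-2L\Big),\qquad \mathcal V\to\frac{4k^2m_h^2}{3m^2}\cdot\frac76 .$$

The Higgs-exchange graph has weight $m^2/2\phi^2$. Each quark thus adds to $P$ the term

$$\frac{2km_h^2}{3\phi^2}\Big(\frac1\epsilon+\frac{25}{12}-2L_q\Big).$$

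Soft momenta add $\frac12P_1''\langle H^2\rangle$, where for each quark

$$P_1''=\frac4{3\phi^2}\big[1+\epsilon(2-L_q)\big],\qquad\langle H^2\rangle=-km_h^2\Big(\frac1\epsilon+1-\ln\frac{m_h^2}{\mu^2}\Big).$$

The poles and the $\mu$ dependence cancel, leaving

$$P_h=\frac{2km_h^2}{3\phi^2}\sum_q\Big(\ln\frac{m_h^2}{m_q^2}-\frac{11}{12}\Big).\tag{10}$$

The corresponding Goldstone term $P_G$ is $m_G^2$ times logarithms. At the minimum $m_G^2=0$ and $\partial m_G^2/\partial\phi=M_H^2/v$, so it contributes only a power correction.

In contrast, $\partial m_h^2/\partial\phi=\lambda_3$ is large. Differentiating (10) turns its bracket into $\ln(M_H^2/m_q^2)+\frac1{12}$, where the logarithm comes from the $HH$ bubble at zero momentum. Putting this bubble on shell adds $\int_0^1d\xi\,\ln(1-z)=\pi/\sqrt3-2$. Hence

$$\delta F=\frac{k\lambda_3}{2v}\,\Lambda .$$

This is the heavy-quark limit of the trilinear dependence studied in [13]. With (7), its $M^4$ part is the last term of (1).

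### 3.4 The renormalization group

Through three loops, $\hat P=P-P_h-P_G$ depends only on $x_f$, $a_s$ and $\ln(\phi^2/\mu^2)$. Graphs with an explicit scalar self-coupling do not yet enter, because $M_H\ll M$ makes the quartic coupling itself of one-loop size. The subtracted terms are separately independent of $\mu$ at this order.

Write $d\ln\phi^2/d\ln\mu^2=-\gamma$ and $d\ln m_f^2/d\ln\mu^2=\eta_f$. Let $s_1=\sum_fN_fx_f$. The Yukawa and field anomalous dimensions [17] give $\gamma=2s_1+\dots$ and, for a quark $A$ with partner $B$,

$$\eta_A=-2a_s+(3+8a_s)(x_A-x_B)+6x_A^2-5x_Ax_B+11x_B^2+s_1(5x_B-9x_A).$$

The Yukawa part of the three-loop gauge beta function [18] is $d(1/g_s^2)/d\ln\mu^2\supset-k\mathcal B$, with

$$\mathcal B=\sum_{\text{quark doublets}}\big[(-4-20a_s+14s_1)(x_A+x_B)+18(x_A^2+x_B^2)-12x_Ax_B\big].$$

Leptons enter $\mathcal B$ only through the scalar self-energy, so the neutrino is included in $s_1$.

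The combination $1/g_s^2+kP$ must run as in five-flavor QCD. For $n_h$ heavy quarks this requires

$$\Big[-(1+\gamma)\phi^2\partial_{\phi^2}+\sum_f(\eta_f+\gamma)x_f\partial_{x_f}\Big]\hat P=n_h\big(\tfrac23+\tfrac{19}6a_s\big)+\mathcal B .$$

The running of $a_s$ inside $\hat P$ matters only at $O(a_s^2)$. Let $\hat F$ be the derivative (6) of $\hat P$. Inserting $P_1$ gives

$$(1+\gamma)(\hat F-n_h)=\sum_q\eta_q+\tfrac{19}4n_ha_s+\tfrac32\mathcal B-\tfrac32\sum_q(\eta_q+\gamma)\,x_q\frac{\partial P_2}{\partial x_q}.\tag{11}$$

The non-logarithmic three-loop part of $\hat P$ is not needed. From (9),

$$x_q\frac{\partial P_2}{\partial x_q}=x_q\big(4L_q+\tfrac{11}3\big)-\tfrac{11}6a_s\quad(q=t',b'),\qquad x_t\frac{\partial P_2}{\partial x_t}=x_t\big(2L_t+\tfrac{10}3\big)-\tfrac{11}6a_s .$$

Put $x_\pm=x_{t'}\pm x_{b'}$ and $\ell_\pm=x_{t'}L_{t'}\pm x_{b'}L_{b'}$. Expanding (11) then gives $\hat F=F_t+F_4$, with

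$$F_t=1+\tfrac{11}4a_s-3x_t+a_sx_t\big(6L_t-\tfrac{15}4\big)+18x_t^2+8s_1x_t-(9x_t^2+6s_1x_t)L_t,\tag{12}$$

$$\begin{aligned}F_4={}&2+\tfrac{11}2a_s-6x_++a_s(12\ell_+-19x_+)\\&+15x_+^2+\tfrac{25}2x_-^2+18s_1x_+-18x_-\ell_--12s_1\ell_+ .\end{aligned}\tag{13}$$

### 3.5 Physical parameters and the universal factor

The one-loop $W$ and fermion self-energies, Eqs. (16) and (9) of [5], together with the one-loop QCD pole mass relation, give

$$\frac{x_A}{X_A}=1+\Delta\rho-2\sum_fN_fX_fL_f+X_A\,p(X_B/X_A)-3(X_A-X_B)L_A-a_s\big(\tfrac83-2L_A\big).$$

Substituting this in (12) and (13) cancels all $\mu$ dependence and yields (2) and (3).

For the hard part of $U$, write $U^{-2}=1-(Z_W-Z_H)/Z_W$. Through two loops, every graph in $Z_W-Z_H$ has exactly one fermion loop. The division by $Z_W$ replaces $\phi^2$ by $v^2$. Thus $U^{-2}$ is additive over doublets when expressed through $X_f$. Taking the single-doublet terms from [5,14] gives the first five terms of (4). The coefficient $\frac32$ agrees with the corrected $N_c^2$ term of [19].

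The $HH$ bubble in the self-energy changes the pole residue by [12,13]

$$-\frac{k\lambda_3^2}{2M_H^2}\int_0^1\frac{z\,d\xi}{1-z}=-\frac c2\,\frac{(3X_H-16S_2)^2}{X_H}.$$

The amplitude receives half of this. The part proportional to $X_H$ belongs to the known two-loop result. The other two parts are the last two terms of (4), which completes the derivation.

The term $24cS_2$ has the same order as the universal two-loop correction of [5,19] but is absent there. In [5] the Higgs mass, the external momentum and the trilinear vertices were set to zero before integration, which retains only hard momenta. The term must be added to the $H\to f\bar f$ and $H\to VV$ amplitudes as well. In SM-3 it is $15.1X_t^2$, next to the published $32.3X_t^2$.

### 3.6 Checks

1. At first order, (1)–(4) give the top correction $X_t/2$ of [4]. They also reproduce the cancellation for a degenerate quark doublet noted in [5].

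2. Square (5) and multiply by the gluonic factor $1+(\frac{73}4-\frac76n_l)a_s$, where $n_l$ counts light flavors. Then convert to the running top mass at $\mu=M_H$. The mixed term of $\Gamma(H\to gg)$ gets the coefficient $38.837+2\ln(M_H^2/m_t^2)-1.167n_l$. This equals the direct three-loop result of [9].

3. For a single doublet with $X_B\to0$, the difference of (3) and (2) must be $d\ln m_B/d\ln\phi$, the non-universal factor in $H\to b\bar b$. Its Yukawa part is $1-3X_t+(7N_c-\frac{29}2)X_t^2$. Combined with the hard part of $U$, it gives the $X_t^2$ coefficient $-20+N_c(29-2\pi^2)+\frac{49}9N_c^2$ in the width. This equals the diagrammatic result of [19], and it tests both constants in (9).

## 4 The LHC Perspective

We take $M_H=125$ GeV, $M_t=172.5$ GeV, $v=246.22$ GeV and a common fourth family mass $M$, with $X=kM^2/v^2$. For transparency we drop the terms proportional to $X_t$ or $a_sX$. They change the amplitude by about one percent.

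### 4.1 The enhancement factor

Equations (1)–(4) give the ratio of SM-4 to SM-3 cross sections as $R=9(1+\delta_1+\delta_2+\delta_3)^2$, where

$$\delta_1=\tfrac43X,\qquad\delta_2=\big(\tfrac{412}3+192c-\tfrac{64}3\Lambda\big)X^2,\qquad\delta_3=-4096\,c\,\frac{X^4}{X_H}.$$

Only $\delta_1$ was known. Table 1 also lists $\kappa_\lambda=1-128X^2/3X_H$, the trilinear coupling in units of its tree value.

**Table 1.** Amplitude corrections in percent, and the enhancement factor.

| $M$ (GeV) | $\Lambda$ | $\kappa_\lambda$ | $\delta_1$ | $\delta_2$ | $\delta_3$ | $R$, two loops | $R$, this work |
|---|---|---|---|---|---|---|---|
| 300 | 4.45 | −1.3 | 1.3 | 0.7 | −0.4 | 9.2 | 9.3 |
| 400 | 5.61 | −6.3 | 2.2 | 1.6 | −4.1 | 9.4 | 9.0 |
| 450 | 6.08 | −10.7 | 2.8 | 2.1 | −10.5 | 9.5 | 8.0 |
| 500 | 6.50 | −16.8 | 3.5 | 2.7 | −24 | 9.6 | 6.0 |
| 600 | 7.23 | −36.0 | 5.0 | 3.3 | −105 | 9.9 | – |

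The enhancement falls below 9 near $M=400$ GeV, so a heavier family is not the more cautious choice. At 600 GeV, where [7] estimated a 2% uncertainty, the expansion has broken down for a light Higgs boson.

Two limits on the accuracy should be noted.

- The term $\delta_3$ is the lowest order of its own series. Normalizing the fields in $\lambda_3^2$ alone multiplies it by $1+32X$. Its values at 450 and 500 GeV therefore indicate sign and size only. The perturbativity criterion $|\kappa_\lambda|\lesssim20$ of [13] corresponds to $M\lesssim520$ GeV.
- Power corrections are sizable in the top entry of $\Lambda$. The mass-dependent coefficient of [13] raises this entry from 0.75 to about 1.35, which lowers $\delta_2$ by about $13X^2$.

### 4.2 The golden mode

Relative to the light-fermion coupling, the $HZZ$ coupling is

$$f_V=1-16X+\tfrac12C_1(\kappa_\lambda-1).$$

The hard two-loop term vanishes for degenerate doublets [5]. The last term is the light-loop contribution, with $C_1=0.83\%$ [13], and we use the same value for $WW$.

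The SM-3 branching ratios to fermions, weak bosons and gluons are about 0.68, 0.24 and 0.08. The $gg\to H\to4\ell$ rate relative to SM-3 is then

$$\mu_{4\ell}=\frac{R\,f_V^2}{0.68+0.24f_V^2+0.08F^2},\qquad F=3-12X+(300-64\Lambda)X^2 .$$

At lowest order $\mu_{4\ell}=5.5$, close to the factor of about 6 in [1].

**Table 2.** Golden mode rate and the ratio $F$. The two-loop columns omit all terms beyond first order in $X$ from the couplings.

| $M$ (GeV) | $\mu_{4\ell}$, two loops | $\mu_{4\ell}$, this work | $F$, two loops | $F$, three loops |
|---|---|---|---|---|
| 300 | 4.4 | 4.3 | 2.89 | 2.89 |
| 400 | 3.5 | 3.1 | 2.80 | 2.78 |
| 450 | 3.0 | 2.2 | 2.75 | 2.71 |
| 500 | 2.4 | 1.2 | 2.69 | 2.61 |

### 4.3 125 GeV Higgs with a 500 GeV fourth family

At the family mass singled out in [1], the inclusive golden mode rate comes close to its SM-3 value and has a large theoretical error. It cannot by itself exclude the model.

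The ratio of coupling modifiers $\kappa_g/\kappa_\tau=F$ can. It is independent of the total width, and $U$ cancels in it, so it has no inverse power of $M_H$ through four loops. We obtain $F\simeq2.6$. We estimate its uncertainty as 0.3, the size of the larger of the two three-loop pieces.

CMS finds both $\kappa_g$ and $\kappa_\tau$ to be about $0.92\pm0.08$ [20]. Moving them two standard deviations in opposite directions raises their ratio only to 1.4. Every mass in Table 2 is therefore excluded by a quantity that remains stable at three loops.

## 5 Conclusions

The electroweak correction to gluon fusion with a heavy fourth family has been extended from two loops to three, for arbitrary masses, and the same calculation gives the $O(G_F^2M_t^4)$ term in SM-3. Light Higgs loops add a contribution missing from the known two-loop decay amplitudes. They also produce a four-loop term that dominates the correction from about 400 GeV upward and drives the enhancement factor below 9.

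The absolute SM-4 rates used in earlier exclusions thus had much larger errors than were assigned to them. For the perturbative spectra considered here the exclusion survives, and it is best based on $\kappa_g/\kappa_\tau$.
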